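\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pbm}{Open Problem}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}

\title[Zeros of Slices of Brownian Sheet]{Zeros of Slices of Brownian Sheet:\\
A Proof by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Khoshnevisan decides, in terms of Riesz capacity, whether a
given compact family of slices of Brownian sheet can contain one that hits
zero. We give a short, self-contained proof. One time reflection and the
Cauchy--Schwarz inequality take the place of both multiparameter potential
theory and the projection theorem for capacities.
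\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a Brownian sheet with two parameters and values in $\R^d$. Its
coordinates are independent, continuous, centered Gaussian fields on
$\R_+^2$, and
\begin{equation}
  \E\left[B_i(s\,,t)B_i(s',t')\right]=(s\wedge s')(t\wedge t').
\end{equation}
The path $t\mapsto B(s\,,t)$ is called the \emph{slice along $s$}. The
slices that hit zero are those along the points of
\begin{equation}
  \mathcal{Z}_d:=\{s\ge 0:\ B(s\,,t)=0\text{ for some }t>0\}.
\end{equation}
When $d\ge2$, a given $s>0$ is almost surely not in $\mathcal Z_d$. Yet, by
a theorem of Orey and Pruitt \cite{OP}, $\mathcal Z_d$ can contain positive
numbers as long as $d\le3$. Khoshnevisan \cite[Theorem 1.1]{Slices} found
exactly which sets can hold such exceptional points. In his result, which
follows, $\Cp_\beta$ is Riesz capacity [Appendix \ref{app}].

\begin{thm}[Khoshnevisan]\label{thm:main}
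Let $d\ge1$, and let $F\subset(0\,,\infty)$ be compact and non-random. Then
\begin{equation}
  \P\{\mathcal{Z}_d\cap F\neq\varnothing\}>0
  \ \Longleftrightarrow\ \Cp_{(d-2)/2}(F)>0.
\end{equation}
\end{thm}

The proof in \cite{Slices} has two components. The first is the theorem that
$B$ can vanish on a compact subset of $(0\,,\infty)^2$ precisely when that
set has positive $(d/2)$-dimensional capacity; see Khoshnevisan \cite{Kh99}
and Khoshnevisan and Xiao \cite[Theorem 1.2]{KX}. The second is a projection
theorem for capacities, obtained from Fourier analysis and the uniqueness of
equilibrium measures. The depth lies in the first component, which belongs
to the multiparameter martingale theory of the sheet; see also Khoshnevisan
and Shi \cite{KS}. The recent and more general theorem of Lee and Xiao
\cite{LX} is of the same kind: it is proved with commuting filtrations,
Cairoli's maximal inequality, and pinned sheets.

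Here we use neither component. Apart from elementary facts about Gaussian
vectors and Brownian motion, we need only the one-parameter strong Markov
property, and L\'evy's theorem that Brownian motion in $\R^d$ almost surely
never returns to its starting point when $d\ge2$.

The difficult implication is ``$\Rightarrow$,'' and the idea is this. On a
logarithmic scale, the times $t$ at which $B(\bullet\,,t)$ vanishes somewhere
in $F$ form a stationary, reversible random set. We split that set into
clusters and let $\nu$ record where in $F$ a cluster begins. By reflecting
the beginning of a cluster we obtain the end of one. This shows that
clusters of duration about $r$ occur at a rate of at least a constant times
$r^{-(d-2)/2}\sum_I\nu(I)^2$, where $I$ runs over a grid of intervals of
length $r$. The total rate of clusters is finite, and so a sum over dyadic
$r$ shows that $\nu$ has finite energy.

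\begin{rems}
\begin{enumerate}
\item The individual tools are classical. The process \eqref{eq:X} below is
Williams's construction of the Ornstein--Uhlenbeck process on Wiener space
\cite[Appendix]{Meyer}. Fukushima \cite{Fukushima} and Lyons \cite{Lyons}
studied exceptional slices through that process, its clock being the label
of the slice; our clock is the other variable. Lemma \ref{lem:RP} is the
reflection positivity of a reversible Markov process; compare \cite{OS}. For
capacities and energies obtained from entrance and exit times, see Chung
\cite{Chung}, Fitzsimmons and Salisbury \cite{FS}, and Benjamini, Pemantle,
and Peres \cite{BPP}. For dyadic expressions for energy, see Pemantle and
Peres \cite{PP}. The implication ``$\Leftarrow$'' is the usual second-moment
argument, and \eqref{eq:G} is a standard oscillation bound; relatives of
both appear in \cite[Sections 4 and 5]{Slices}. The contribution of this
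note is the proof of ``$\Rightarrow$'' by Lemma \ref{lem:key} and the count
\eqref{eq:four}.
\item The argument relies on $t$ being unrestricted. It does not yield the
results of \cite{KX,LX} for general two-dimensional sets, and we do not
treat the other theorems of \cite{Slices}.
\item Chen and Woessner \cite{CW} compute the dimension of all projections
of the zero-set. The preprint \cite{Criteria} gives a general capacity
criterion for random closed sets; we have not seen its proof and make no
comparison with it.
\end{enumerate}
\end{rems}

Section \ref{sec:prelim} contains three lemmas, and Section \ref{sec:proof}
deduces Theorem \ref{thm:main} from them. A question is posed in Section
\ref{sec:open}.

From now on $\beta:=(d-2)/2$, and $F$ is a non-empty compact subset of
$[a\,,b]$, where $0<a<b<\infty$. The norm $|\cdot|$ is Euclidean. The letters
$c$ and $C$ stand for positive, finite constants that can vary from line to
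line. They depend only on $(d\,,a\,,b)$, unless a subscript says otherwise.

\section{Preliminary Estimates}\label{sec:prelim}

We start with two inequalities for the Riesz kernel $U_\beta$ of
\eqref{eq:U}.

\begin{lem}\label{lem:U}
For every $x\in\R$,
\begin{equation}\label{eq:int}
  \int_0^1(|x|+u)^{-d/2}\,du\le 2U_\beta(x).
\end{equation}
If $d\ge2$, $0<\delta\le1$, and $r_n:=\delta2^{-n}$, then also
\begin{equation}\label{eq:dyadic}
  U_\beta(x)\le C_\delta\Big(1+\sum_{n\ge0}r_n^{-\beta}\,
  \mathbf 1_{\{|x|\le r_n\}}\Big).
\end{equation}
\end{lem}

\begin{proof}
The integral is at most $2$ if $d=1$, equals $\log(1+1/|x|)$ if $d=2$, and
is at most $|x|^{-\beta}/\beta$ if $d\ge3$. This gives \eqref{eq:int}.
Inequality \eqref{eq:dyadic} is clear for $x=0$ and for $|x|>\delta$.
Otherwise $r_N/2<|x|\le r_N$ for some $N\ge0$. The sum is then at least
$(2|x|)^{-\beta}$ if $\beta>0$, and it equals $N+1\ge\log_2(\delta/|x|)$ if
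$\beta=0$.
\end{proof}

Next, define
\begin{equation}\label{eq:X}
  X_t(s):=e^{-t/2}B(s\,,e^t)\qquad(t\in\R,\ s\ge0),
\end{equation}
and let $\F_t$ be the $\sigma$-algebra generated by $\{X_u\}_{u\le t}$. Each
coordinate of $X$ has covariance
\begin{equation}\label{eq:cov}
  (s\wedge s')\,e^{-|t-t'|/2}.
\end{equation}
Hence $s\mapsto X_t(s)$ is a standard Brownian motion for each $t$, and the
law of $X$ is preserved by translations and reflections of $t$. We regard
events as sets of paths of $X$, and write $\theta_mA$ for the event that the
reflected path $t\mapsto X_{2m-t}$ belongs to $A$.

\begin{lem}\label{lem:RP}
If $m\in\R$, $A\in\F_m$, and $G\in\sigma(X_m)$, then
\begin{equation}
  \P(A\cap G)^2\le\P(G)\,\P(A\cap\theta_mA).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:cov}, the Gaussian process $\{X_{m+u}-e^{-u/2}X_m\}_{u\ge0}$ is
independent of $\F_m$. So $A$ and $\theta_mA$ are conditionally independent
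given $X_m$. Reflection about $m$ preserves the law of $X$ and fixes $X_m$,
so both events have the same conditional probability $h:=\P(A\mid X_m)$.
Thus $\P(A\cap\theta_mA)=\E[h^2]$, while $\P(A\cap G)=\E[h\mathbf 1_G]$.
Apply the Cauchy--Schwarz inequality.
\end{proof}

The following is the key estimate. An event that forces a zero shortly
before time $m$ is strongly correlated with its mirror image.

\begin{lem}\label{lem:key}
Let $m\in\R$, $x\ge a$, and $r>0$. Suppose that $T$ is a stopping time, $S$
is an $\F_T$-measurable random variable, and $A\in\F_T$ is an event on which
\begin{equation}
  m-2r\le T\le m,\qquad S\in F\cap[x\,,x+r],\qquad X_T(S)=0.
\end{equation}
Then $\P(A\cap\theta_mA)\ge c\,r^{-d/2}\,\P(A)^2$.
\end{lem}

\begin{proof}
Note that $A=A\cap\{T\le m\}\in\F_m$. We apply Lemma \ref{lem:RP} with
\begin{equation}
  G:=\Big\{\min_{x\le s\le x+r}|X_m(s)|\le r^{1/2}\Big\}.
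\end{equation}

Put $M:=r^{-1/2}\max_{x\le s\le x+r}|X_m(s)-X_m(x)|$. This is distributed as
the maximal norm of a Brownian motion on $[0\,,1]$. It is independent of
$X_m(x)$, whose density is at most $(2\pi a)^{-d/2}$. Therefore
\begin{equation}\label{eq:G}
  \P(G)\le\P\left\{|X_m(x)|\le r^{1/2}(1+M)\right\}
  \le Cr^{d/2}\,\E\left[(1+M)^d\right]\le Cr^{d/2}.
\end{equation}

The path-valued process $u\mapsto B(\bullet\,,u)$ is continuous and has
stationary, independent increments. By its strong Markov property, on
$\{T<\infty\}$ and conditionally on $\F_T$, the field
$B'(s\,,u):=B(s\,,e^T+u)-B(s\,,e^T)$ is a Brownian sheet. On $A$ we have
$B(S\,,e^T)=0$, whence
\begin{equation}
  X_m(S)=e^{-m/2}B'(S\,,e^m-e^T).
\end{equation}
Given $\F_T$, the coordinates of this vector are independent centered
normals with variance $S(1-e^{T-m})\le2br$. Consequently,
$\P\{|X_m(S)|\le r^{1/2}\mid\F_T\}\ge c$ on $A$, and so
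\begin{equation}\label{eq:AG}
  \P(A\cap G)\ge c\,\P(A).
\end{equation}
Insert \eqref{eq:G} and \eqref{eq:AG} in Lemma \ref{lem:RP}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Consider the closed random set
\begin{equation}
  Z:=\Big\{t\in\R:\ \min_{s\in F}|X_t(s)|=0\Big\}.
\end{equation}
It is non-empty exactly when $\mathcal Z_d$ meets $F$. We take the routine
half of the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main} (Sufficiency)]
Let $\mu$ be a probability measure on $F$ with $I_\beta(\mu)<\infty$. For
$0<\e<1$ put
\begin{equation}
  J_\e:=\int_0^1\!\!\int\mathbf 1_{\{|X_t(s)|\le\e\}}\,\mu(ds)\,dt.
\end{equation}
The density of $X_t(s)$ is bounded below on the unit ball, uniformly in
$s\in[a\,,b]$. Hence $\E[J_\e]\ge c\e^d$. If $a\le s\le s'\le b$ and
$t,t'\in[0\,,1]$, then the covariance matrix of the $i$th coordinates of
$X_t(s)$ and $X_{t'}(s')$ has determinant
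\begin{equation}
  s(s'-s)+s^2\big(1-e^{-|t-t'|}\big)\ge c\,(|s-s'|+|t-t'|).
\end{equation}
The joint density of these two vectors is thus at most
$C(|s-s'|+|t-t'|)^{-d/2}$, and \eqref{eq:int} yields
$\E[J_\e^2]\le C\e^{2d}I_\beta(\mu)$. By the Cauchy--Schwarz inequality,
\begin{equation}
  \P\Big\{\min_{s\in F,\ 0\le t\le1}|X_t(s)|\le\e\Big\}
  \ge\P\{J_\e>0\}\ge\frac{(\E[J_\e])^2}{\E[J_\e^2]}
  \ge\frac{c}{I_\beta(\mu)}.
\end{equation}
Let $\e\downarrow0$ to obtain $\P\{Z\ne\varnothing\}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (Necessity)]
Suppose that $\P\{Z\neq\varnothing\}>0$. If $d=1$ then $U_\beta\equiv1$ and
$\Cp_\beta(F)=1$. So we assume that $d\ge2$.

\medskip
\emph{Step 1: The measure.}
Given $\delta>0$, call $t\in Z$ an \emph{entrance} if
$Z\cap[t-\delta\,,t)=\varnothing$, and an \emph{exit} if
$Z\cap(t\,,t+\delta]=\varnothing$. Distinct entrances are more than $\delta$
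apart, and so are distinct exits. Reflection interchanges the two notions.

Brownian motion in $\R^d$ does not return to zero, so almost surely $Z$
contains no integer. If in addition $Z\ne\varnothing$, then $Z$ has a first
point to the right of some integer, and that point is an entrance for all
small $\delta$. We can therefore fix a non-random $\delta\in(0\,,1]$ for
which entrances exist with positive probability. By translation invariance,
the event
\begin{equation}
  H:=\{\text{there is an entrance in }[0\,,\delta)\}
\end{equation}
has positive probability too.

Let $T:=\inf(Z\cap[0\,,\infty))$. This is a stopping time, being the first
non-negative zero of a continuous adapted process. An entrance in
$[0\,,\delta)$ can only be $T$, so that
$H=\{T<\delta,\ Z\cap[T-\delta\,,T)=\varnothing\}\in\F_T$. For $t\in Z$ let
$S_t$ be the smallest $s\in F$ with $X_t(s)=0$, and set $S_\infty:=a$. Then
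$S_T$ is $\F_T$-measurable, and
\begin{equation}
  \nu(\bullet):=\P\left(H\cap\{S_T\in\bullet\}\right)
\end{equation}
is a non-zero, finite measure on $F$. It is enough to show that
$I_\beta(\nu)<\infty$.

\medskip
\emph{Step 2: Reflection.}
For integers $n,i\ge0$ and $0\le j<2^n$ define
\begin{equation}\begin{gathered}
  r_n:=\delta2^{-n},\qquad Q_{n,i}:=[a+ir_n\,,a+(i+1)r_n),\\
  A_{n,i,j}:=\left\{\text{there is an entrance }t\in[jr_n\,,(j+1)r_n)
  \text{ with }S_t\in Q_{n,i}\right\}.
\end{gathered}\end{equation}
The entrance in question is $T$, and $A_{n,i,j}\in\F_T$. As $j$ varies, these
$2^n$ events partition $H\cap\{S_T\in Q_{n,i}\}$. They are translates of one
another in time, so each has probability $2^{-n}\nu(Q_{n,i})$. Put
\begin{equation}
  D_{n,i,j}:=A_{n,i,j}\cap\theta_{(j+2)r_n}A_{n,i,j}.
\end{equation}
Lemma \ref{lem:key}, with $r=r_n$, $m=(j+2)r_n$, $x=a+ir_n$, and $S=S_T$,
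gives
\begin{equation}\label{eq:D}
  \P(D_{n,i,j})\ge c\,r_n^{-d/2}\,4^{-n}\,\nu(Q_{n,i})^2.
\end{equation}

\medskip
\emph{Step 3: Counting.}
We claim that for every path,
\begin{equation}\label{eq:four}
  \sum_{n,i,j}\mathbf 1_{D_{n,i,j}}\le4.
\end{equation}
For each $n$ at most one $D_{n,i,j}$ occurs, because $S_T$ determines $i$
and $T$ determines $j$. If it does occur, then $T\in[jr_n\,,(j+1)r_n)$, and
there is an exit $t'$ in the mirror interval $((j+3)r_n\,,(j+4)r_n]$. In
particular,
\begin{equation}
  0<t'\le4\delta\qquad\text{and}\qquad 2r_n<t'-T\le4r_n.
\end{equation}
The intervals $(2r_n\,,4r_n]$ are disjoint, so different values of $n$ need
different exits. But $(0\,,4\delta]$ holds at most four exits. This proves
\eqref{eq:four}.

Take expectations in \eqref{eq:four} and use \eqref{eq:D}. There are $2^n$
values of $j$, and $2^{-n}r_n^{-d/2}=r_n^{-\beta}/\delta$. It follows that
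\begin{equation}\label{eq:sum}
  \sum_{n\ge0}r_n^{-\beta}\sum_{i\ge0}\nu(Q_{n,i})^2<\infty.
\end{equation}
Finally,
\begin{equation}
  (\nu\times\nu)\{(s\,,s'):|s-s'|\le r_n\}
  \le\sum_{|i-i'|\le1}\nu(Q_{n,i})\,\nu(Q_{n,i'})
  \le3\sum_{i\ge0}\nu(Q_{n,i})^2.
\end{equation}
Hence \eqref{eq:dyadic} and \eqref{eq:sum} show that $I_\beta(\nu)<\infty$.
Thus $\nu/\nu(F)$ is a probability measure on $F$ of finite energy, and
$\Cp_\beta(F)>0$.
\end{proof}

\section{An Open Problem}\label{sec:open}

Khoshnevisan \cite{Slices} proves also that, with positive probability, some
slice along $F$ has a double point if and only if $\Cp_{(d-4)/2}(F)>0$. His
argument uses a three-parameter maximal inequality. Our reflection is the
time inversion of the slices, which preserves zeros but not double points.

\begin{pbm}
Can the criterion for double points be obtained from a count like
\eqref{eq:four}, using the Markov property in one parameter only?
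\end{pbm}

\appendix
\section{Capacity}\label{app}

With $\log_+y:=\log(y\vee e)$, the Riesz kernels are
\begin{equation}\label{eq:U}
  U_\beta(x):=\begin{cases}
    1&\text{if }\beta<0,\\
    \log_+(1/|x|)&\text{if }\beta=0,\\
    |x|^{-\beta}&\text{if }\beta>0,
  \end{cases}
\end{equation}
where $U_\beta(0):=\infty$ for $\beta\ge0$. The energy of a finite measure
$\mu$ and the capacity of $F$ are
\begin{equation}
  I_\beta(\mu):=\iint U_\beta(s-s')\,\mu(ds)\,\mu(ds'),\qquad
  \Cp_\beta(F):=\Big[\inf_\mu I_\beta(\mu)\Big]^{-1},
\end{equation}
the infimum being over probability measures on $F$. So $\Cp_\beta(F)>0$
means that $F$ carries a probability measure of finite energy. Taking
$\log_+y$ to be $\log(y\vee1)$ changes $U_0$ by at most one, and has no
effect on this condition.

\begin{thebibliography}{99}

\bibitem{BPP} I. Benjamini, R. Pemantle, and Y. Peres,
\emph{Martin capacity for Markov chains},
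Ann. Probab. \textbf{23} (1995), 1332--1346.

\bibitem{Criteria} \emph{Capacity criteria for hitting probabilities with
applications to Brownian loop soups and SLE}, preprint, arXiv:2612.44545.

\bibitem{CW} K. Chen and G. Woessner,
\emph{Zeros of the Brownian sheet}, arXiv:2405.20019.

\bibitem{Chung} K. L. Chung,
\emph{Probabilistic approach in potential theory to the equilibrium problem},
Ann. Inst. Fourier \textbf{23} (1973), no.~3, 313--322.

\bibitem{FS} P. J. Fitzsimmons and T. S. Salisbury,
\emph{Capacity and energy for multiparameter Markov processes},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{25} (1989), 325--350.

\bibitem{Fukushima} M. Fukushima,
\emph{Basic properties of Brownian motion and a capacity on the Wiener space},
J. Math. Soc. Japan \textbf{36} (1984), 161--176.

\bibitem{Kh99} D. Khoshnevisan,
\emph{Brownian sheet images and Bessel--Riesz capacity},
Trans. Amer. Math. Soc. \textbf{351} (1999), 2607--2622.

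\bibitem{Slices} D. Khoshnevisan,
\emph{Slices of Brownian sheet: New results, and open problems},
arXiv:math/0510518.

\bibitem{KS} D. Khoshnevisan and Z. Shi,
\emph{Brownian sheet and capacity},
Ann. Probab. \textbf{27} (1999), 1135--1159.

\bibitem{KX} D. Khoshnevisan and Y. Xiao,
\emph{Images of the Brownian sheet},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3125--3151; arXiv:math/0409491.

\bibitem{LX} C. Y. Lee and Y. Xiao,
\emph{Hitting probabilities, thermal capacity, and Hausdorff dimension
results for the Brownian sheet}, arXiv:2501.14255.

\bibitem{Lyons} T. J. Lyons,
\emph{The critical dimension at which quasi-every Brownian path is
self-avoiding}, Adv. in Appl. Probab. (1986), suppl., 87--99.

\bibitem{Meyer} P.-A. Meyer,
\emph{Note sur les processus d'Ornstein--Uhlenbeck},
S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. \textbf{920},
Springer, 1982, 95--133.

\bibitem{OP} S. Orey and W. E. Pruitt,
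\emph{Sample functions of the $N$-parameter Wiener process},
Ann. Probab. \textbf{1} (1973), 138--163.

\bibitem{OS} K. Osterwalder and R. Schrader,
\emph{Axioms for Euclidean Green's functions},
Comm. Math. Phys. \textbf{31} (1973), 83--112.

\bibitem{PP} R. Pemantle and Y. Peres,
\emph{Galton--Watson trees with the same mean have the same polar sets},
Ann. Probab. \textbf{23} (1995), 1102--1124.

\end{thebibliography}
\end{document}
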